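\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\Exp{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\tr{\mathrm{tr}}
\def\val{\mathrm{val}}
\def\OPT{\mathrm{OPT}}
\def\kCSP{{\sc Max}-$k$-CSP}
\def\kSAT{{\sc Max}-$k$-SAT}
\def\LIN{{\sc Max}-3-LIN}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sub-exponential Approximation Schemes for CSPs:\\ from Dense to Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fotakis, Lampis and Paschos (STACS 2016) gave sub-exponential approximation schemes for \kCSP\ with $n^{k-1+\delta}$ constraints, and gave evidence that none exists with $n^{k-1}$. We show that the real obstacle is pairs of variables that occur together too often. Suppose there are $nD$ constraints and every pair of variables occurs in $O(1)$ of them. For $k\ge4$ and all $\eps,\gamma>0$, we find a $(1-\eps)$-approximation in time $2^{O(nD^{-2/(k-2)+\gamma}\ln n)}$. The hypergraph and the predicates are otherwise arbitrary. Up to $\gamma$, this matches the best known time for refuting \emph{random} instances of the same density. For $k=3$ the time is $2^{O((n/D)\ln n)}$, which gives a PTAS on Steiner triple systems and Latin squares. These results follow from one theorem, which also covers dense and almost sparse instances.

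For arbitrary Boolean instances with $n^{k-2+\delta}$ constraints, we find an almost satisfying assignment, if there is one, in time $2^{O(n^{1-\delta/2}\ln n)}$. Thus {\sc Max}-3-SAT with $n^{1+\delta}$ clauses is not approximation resistant in sub-exponential time.

If 3-SAT needs time $2^{n^{1-o(1)}}$, the exponents of the first result are optimal for $k=3,4$, and that of the second is optimal for every $k$.
\end{abstract}

\section{Introduction}

Much of what is known about approximating Constraint Satisfaction Problems (CSPs) is negative. For {\sc Max}-3-SAT, \LIN\ and many other problems, it is NP-hard to beat a random assignment \cite{H01}. By the almost-linear PCPs of \cite{MR10,BMV}, time $2^{n^{1-\gamma}}$ does not help either, unless comparable time suffices to solve 3-SAT exactly. An approximation scheme must therefore assume something about its input.

The classical assumption is density. Instances of \kCSP\ with $n$ variables and $\Omega(n^k)$ constraints have a PTAS \cite{AKK99,V96,GGR98}. Fotakis, Lampis and Paschos \cite{FLP} extended this to $n^{k-1+\delta}$ constraints in time $2^{O(n^{1-\delta}\ln n)}$; see \cite{YZ14,MR17} for versions based on hierarchies. They also showed that $n^{k-1}$ constraints are not enough. Below that density, general schemes are known under strong expansion assumptions, such as low threshold rank \cite{BRS11,AJT19}.

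Randomness gives much more. A random instance with $nD$ constraints can be strongly refuted in time $2^{\tilde O(n/D^{2/(k-2)})}$ \cite{RRS17}, and this is optimal for sum-of-squares algorithms \cite{KMOW17}. The same trade-off holds when only the signs of the literals are random \cite{GKM22}, and related methods solve semirandom planted instances \cite{GHKM23}. So with $n^{1+\delta}$ constraints, random instances can be refuted in sub-exponential time, while worst-case instances appear to need almost exponential time. We ask how much of this difference is due to randomness.

\smallskip\noindent\textbf{Our contribution}: The hard instances of \cite{FLP} are obtained by repeating each edge of a sparse graph inside $n^{k-2}$ clauses. We show that once such repeated pairs are excluded, no randomness is needed. Let there be $nD$ constraints, with every pair of variables occurring in $O(1)$ of them, as in a linear hypergraph. For all constants $\eps,\gamma>0$, we find a $(1-\eps)$-approximation in time
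\[
2^{O((n/D)\ln n)}\quad (k=3),\qquad\qquad 2^{O(nD^{-2/(k-2)+\gamma}\ln n)}\quad (k\ge4).
\]
For $k\ge 4$ this is the trade-off of random instances, now achieved for optimization in the worst case. To our knowledge, no sub-exponential scheme was known for this class for any $k\geq3$. The results of \cite{AJT19} do not apply, since splitting the edges of a linear hypergraph into two parts gives a union of stars.

For example, place arbitrary constraints on the arithmetic progressions of $\mathbb{Z}_n$, with $n$ prime. For progressions of length three we get a PTAS. For length four we get a scheme running in time $2^{n^\gamma}$, for every $\gamma>0$. Our main result, Theorem~\ref{th:main}, is stated for a more general class of \emph{spread} instances. It also gives a PTAS for designs with $n^{\lfloor k/2\rfloor+1}$ constraints, and it recovers the running time of \cite{FLP} for fixed $\eps$.

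We then turn to Boolean instances with no restriction on pairs. With $n^{k-2+\delta}$ constraints, time $2^{O(n^{1-\delta/2}\ln n)}$ suffices to satisfy almost all constraints of an almost satisfiable instance (Theorem~\ref{th:robust}). Together with \cite{FLP} and our lower bounds, this splits \kSAT\ with $n^d$ clauses, for $k\geq 3$, into three regimes for sub-exponential time. It is approximation resistant for $d\le k-2$. It can be approximated better than at random, but has no approximation scheme, for $k-2<d\le k-1$. It has a scheme for $d>k-1$.

\smallskip\noindent\textbf{Techniques}: Exhaustive sampling \cite{AKK99,FLP} guesses the optimal values of a few variables. From these it estimates the \emph{local field} of every variable, that is, the payoff of each of its values. We guess instead one bit about the local field of each sampled variable. If all local fields are quadratic forms of bounded norm in a common unit vector of dimension $N$, then $O(\ln N)$ such bits determine most of them approximately. This is online learning of quantum states \cite{ACHKN18,AK07}; Brand\~ao and Harrow \cite{BH15} used related nets for operator norms. We then fix the variables one random class at a time, as in \cite{GGR98}. Section~\ref{s:lin} presents these steps for \LIN.

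For larger $k$, the quadratic forms come from Kikuchi matrices \cite{WEM19}, which are closely related to the lower bounds for locally decodable codes in \cite{KdW04,BG20,AGKM23}. Applied directly, they give $D^{-1/\lfloor k/2\rfloor}$ in place of $D^{-2/(k-2)}$. Kothari and Manohar \cite{KM24} showed, for 3-query locally correctable codes, that long chains of constraints behave better than single ones. Their chains rely on constraints that are satisfied, whereas our instances have arbitrary value.

Our main new step removes this requirement. We prove that every local field, at every assignment, is close to a fixed linear combination of \emph{deep trees} of constraints (Lemma~\ref{l:deep}). A counting argument then shows that deep trees attain the exponent of random instances, for both odd and even $k$ (Lemma~\ref{l:balanced}). Section~\ref{s:robust} is independent of this. It combines correlation rounding \cite{BRS11,RT12} with a decomposition into spread sunflowers in the style of \cite{ALWZ21}.

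\smallskip\noindent\textbf{Hardness}: In Section~\ref{s:lower} we show that our dependence on the spread is essentially optimal for every $k$. So are our exponents for linear hypergraphs with $k=3,4$, and the exponent of Theorem~\ref{th:robust}. For linear hypergraphs with $k\ge5$ we have no matching worst-case bound, only evidence from random instances. We also note that for $k\ge4$ the hidden constant grows very quickly with $1/\eps$ and $1/\gamma$.

\section{Notation and Preliminaries}

\noindent{\bf Constraint Satisfaction Problems.}
The arity $k\ge2$ and the alphabet size $q$ are constants. An instance has a set $V$ of $n$ variables with values in $[q]$. Each $k$-set $e\subseteq V$ has a weight $w_e\ge0$ and a payoff $f_e:[q]^e\to[0,1]$, with $\sum_ew_e=1$. We maximize $\val(x)=\sum_ew_ef_e(x_e)$. A list of constraints is put in this form by merging those on the same $k$-set. If each constraint is satisfiable, then $\OPT\ge q^{-k}$, so additive and multiplicative approximation schemes are equivalent. We state guarantees in expectation. Repetition turns them into guarantees with high probability.

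For $S\subseteq V$ let $w(S)=\sum_{e\supseteq S}w_e$. We put $d(v)=w(\{v\})+1/n$, so that $d(v)\ge1/n$ and $\sum_vd(v)=k+1$. The \emph{local field} of the variable $v$ and the value $a$ at an assignment $x$ is
\[
g_{v,a}(x)=\frac1{d(v)}\sum_{e\ni v}w_e\,f_e(x^{v\leftarrow a}),
\]
where $x^{v\leftarrow a}$ is $x$ with $v$ reset to $a$.

\smallskip\noindent{\bf Dense and Spread Instances.}
An instance is \emph{$\Delta$-dense} if $w_e\le1/(\Delta n^k)$ for all $e$. A list of $m$ distinct constraints is $\Omega(m/n^k)$-dense.

\begin{definition}
Let $p\le1$, $2\le h\le k$ and $\theta=\max\{h-1,\,k/2-1\}$. An instance is \emph{$p$-spread of order $h$} if $w(S)\le p^{|S|-1}/n$ whenever $2\le|S|<h$, and $w(S)\le p^{\theta}/n$ whenever $|S|=h$.
\end{definition}
For $h=2$ this is a condition on pairs only. Summing $w(S)\le p/n$ over all pairs shows that always $p\ge1/n$.

\section{Approximating \LIN\ on Linear Hypergraphs}\label{s:lin}

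\subsection{Outline and Main Ideas}

Consider $\Omega(n^2)$ equations on three variables each, with any two variables sharing at most one equation. A random sample needs about $\sqrt n$ variables before it contains both partners of $v$ in even one equation. Guessing the values of the sample is therefore too slow for a PTAS. We rely on the following structure instead. Everything before Section~\ref{s:together} applies to all instances.

\begin{definition}
An \emph{$(N,M,\eta)$-representation} of an instance, with $N\geq2$ and $M\ge1$, consists of unit vectors $\psi_x\in\mathbb R^N$, one for each assignment $x$, and symmetric matrices $A_{v,a}$ of operator norm at most $M$, such that for all $x$ and $a$,
\[
\sum_vd(v)\,\big|\ip{\psi_x}{A_{v,a}\psi_x}-g_{v,a}(x)\big|\le\eta .
\]
\end{definition}
The algorithm uses only the matrices. It finds a substitute for the unknown $\psi_x\psi_x^{\mathsf T}$, reads off the local fields, and lets the variables choose their best values.

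\subsection{Estimating the Local Fields}

Let $(A_i)$ be a finite family of symmetric $N\times N$ matrices of norm at most $M$, and let $\pi$ be a distribution on its indices. Draw $i_1,\dots,i_s$ independently from $\pi$, where $s\ge\ln N$, and let $\lambda=\sqrt{(\ln N)/s}/M$. For a string $\sigma\in\{\pm1\}^s$ define
\[
H_j=\sum_{l\le j}\sigma_lA_{i_l},\qquad \rho_j=\frac{e^{-\lambda H_{j-1}}}{\tr\, e^{-\lambda H_{j-1}}},\qquad \rho^\sigma=\frac1s\sum_{j=1}^s\rho_j .
\]

\begin{lemma}\label{l:learn}
For every unit vector $\psi$, in expectation over the sample,
\[
\min_\sigma\ \Exp_{i\sim\pi}\big|\tr(A_i\rho^\sigma)-\ip{\psi}{A_i\psi}\big|\le2M\sqrt{(\ln N)/s}.
\]
\end{lemma}
\begin{proof}
This is the regret bound of \cite{AK07}, which we include for completeness. Choose the bits in order, letting $\sigma_j$ be the sign of $\delta_j=\tr(A_{i_j}\rho_j)-\ip\psi{A_{i_j}\psi}$. Let $\Phi_j=\tr\,e^{-\lambda H_j}$. The Golden--Thompson inequality and the bound $e^{-y}\le1-y+y^2$ for $|y|\le1$ give
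\[
\Phi_j\le\Phi_{j-1}\exp\big(-\lambda\sigma_j\tr(A_{i_j}\rho_j)+\lambda^2M^2\big).
\]
Also $\Phi_0=N$ and $\Phi_s\ge\exp(-\lambda\ip\psi{H_s\psi})$. Hence $\lambda\sum_j|\delta_j|\le\ln N+s\lambda^2M^2=2\ln N$. Since $\rho_j$ is independent of $i_j$, the expectation of $|\delta_j|$ is the expected error of $\rho_j$ on a fresh index. By convexity, the error of $\rho^\sigma$ is at most the average of these errors.
\qed\end{proof}

\subsection{From Estimations to an Assignment}

Let $J=\lceil3k^2/\eps\rceil$ and $s=\lceil(8(k+1)qM/\eps)^2\ln N\rceil$. The algorithm is as follows.
\begin{enumerate}
\item Put each variable independently into one of $J$ random classes $V_1,\dots,V_J$.
\item For each nonempty class $V_j$, sample $s$ pairs $(v,a)$. Here $v\in V_j$ has probability proportional to $d(v)$, and $a$ is uniform.
\item Try all strings $\sigma^1,\dots,\sigma^J\in\{\pm1\}^s$. For each choice, compute $\rho^{\sigma^j}$ from the sample of $V_j$, and give each $v\in V_j$ a value $y_v$ that maximizes $\hat g_{v,a}=\tr(A_{v,a}\rho^{\sigma^j})$. Output the best assignment found.
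\end{enumerate}

\begin{lemma}\label{l:hybrid}
Given an $(N,M,\eta)$-representation with $\eta\le\eps/(4qJ)$, the algorithm has expected value at least $\OPT-\eps$. It runs in time $2^{O(M^2\ln N/\eps^3)}\mathrm{poly}(n)$.
\end{lemma}
\begin{proof}
Let $x^0$ be an optimal assignment. Given $x=x^{j-1}$, let $\sigma^j$ be the best string of Lemma~\ref{l:learn} for $\psi_x$, and obtain $x^j$ by overwriting $V_j$ with the resulting values $y_v$. Then $x^J$ is one of the assignments that the algorithm tries.

We compare the change in value with the sum of the changes caused by resetting each $v\in V_j$ alone. On a $k$-set with $b$ variables in $V_j$, the two agree if $b\le1$, and otherwise differ by at most $b+1\le3\binom b2$. Moreover, the choice of $y_v$ gives
$g_{v,y_v}(x)-g_{v,x_v}(x)\ge-\sum_a|\hat g_{v,a}-g_{v,a}(x)|$. Therefore
\[
\val(x^{j-1})-\val(x^j)\le\sum_{v\in V_j}\sum_ad(v)\,|\hat g_{v,a}-g_{v,a}(x)|+3\sum_ew_e\binom{|e\cap V_j|}2 .
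\]
The sample of $V_j$ is independent of $x^{j-1}$, given the classes. By Lemma~\ref{l:learn}, the first term has expectation at most $q\eta+2qM\sqrt{(\ln N)/s}\,\sum_{v\in V_j}d(v)$. Summing over $j$, the expected loss is at most
\[
qJ\eta+2(k+1)qM\sqrt{(\ln N)/s}+3k^2/(2J)\le\eps .
\]
There are $2^{sJ}$ choices of strings, and each takes time $\mathrm{poly}(n,N,s)$.
\qed\end{proof}

\subsection{Putting Everything Together}\label{s:together}

\begin{theorem}
Consider \LIN\ instances with $m\ge cn^2$ equations, in which any two variables share at most one equation. They can be approximated within $1-\eps$ in time $n^{O(1/(c^2\eps^3))}$.
\end{theorem}
\begin{proof}
Use values $\pm1$ and write the equations as $x_ux_{u'}x_v=b_e$. Let $B_v$ have entry $b_e$ at $(u,u')$ and $(u',u)$ for each equation $e=\{u,u',v\}$, and zeros elsewhere. Each row has at most one nonzero entry, so $\|B_v\|\le1$. If $v$ occurs in $m_v$ equations, put
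\[
\psi_x=\frac{x}{\sqrt n},\qquad A_{v,a}=\frac{m_vI+(an/2)B_v}{2m\,d(v)} .
\]
Then $\ip{\psi_x}{A_{v,a}\psi_x}=g_{v,a}(x)$ and $\|A_{v,a}\|\le1/2+n^2/(4m)\le1/c$. Apply Lemma~\ref{l:hybrid} with $N=n$.
\qed\end{proof}

\section{Approximating Spread Instances}\label{s:spread}

We now construct a representation of every spread instance, in three steps. First, we represent any random test whose queries can be divided into two well-spread halves. Second, we approximate the local fields by tests in the shape of deep trees. Third, we show that the queries of a deep tree can be divided as required.

\subsection{From Decoders to Matrices}

A \emph{decoder} with $Q$ slots is a finite family of triples $(\mu_\omega,u^\omega,f_\omega)$. Here $\mu_\omega\ge0$, $\sum_\omega\mu_\omega\le1$, $u^\omega\in V^Q$ and $f_\omega:[q]^Q\to[-1,1]$. Its value at $x$ is
\[
G(x)=\sum_\omega\mu_\omega f_\omega(x_{u^\omega_1},\dots,x_{u^\omega_Q}).
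\]
The decoder is \emph{$p$-balanced} if its slots can be divided into a left and a right side with the following property. For every set $U$ of slots on one side and every $z\in V^U$, the total weight of the $\omega$ with $u^\omega_U=z$ is at most $p^{|U|}$.

\begin{lemma}\label{l:kikuchi}
Let $Q_0$ be a constant, $p\in[1/n,1/2]$ and $\eta\in(0,1)$. There are unit vectors $\psi_x\in\mathbb R^N$, with $\ln N=O(pn\ln n/\eta)$, such that the following holds. For every $p$-balanced decoder with at most $Q_0$ slots, there is a symmetric matrix $A$ with $\|A\|=O(1/\eta)$ and $|\ip{\psi_x}{A\psi_x}-G(x)|\le\eta$ for all $x$. It is computable in time polynomial in $N$ and the size of the decoder.
\end{lemma}
\begin{proof}
Let $\Omega=V\times[Q_0]$, and extend $x$ to $\Omega$ by giving $(v,j)$ the value $x_v$. Let $L=\lceil3p|\Omega|/\eta\rceil+Q_0$. There is a coordinate for each pair $(S,\alpha)$ with $S\subseteq\Omega$, $|S|\le L$ and $\alpha\in[q]^S$. The vector $\psi_x$ has entry $\big(p^{|S|}(1-p)^{|\Omega|-|S|}\big)^{1/2}$ at $(S,x_S)$, and $0$ at the other $(S,\alpha)$. One extra coordinate makes it a unit vector.

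Consider a decoder with $Q_1$ left and $Q_2$ right slots, $Q=Q_1+Q_2$. Let $E_1^\omega$ be the set of pairs $(u^\omega_j,j)$ with $j$ a left slot, and define $E_2^\omega$ likewise for the right slots. For $i=1,2$ and $S\subseteq\Omega$, put
\[
Z_i(S)=p^{-Q_i}\sum_{\omega:\,E_i^\omega\subseteq S}\mu_\omega,\qquad\Lambda=3\cdot2^{Q_0}/\eta .
\]
For $W\subseteq\Omega\setminus(E^\omega_1\cup E^\omega_2)$, call $(\omega,W)$ \emph{good} if $|W|\le L-Q_0$ and $Z_i(W\cup E_i^\omega)\le\Lambda$ for $i=1,2$. Fix $\omega$, and let $W$ contain each permitted element independently with probability $p$. Then
\[
\Exp\,Z_i(W\cup E_i^\omega)\le\sum_{\omega'}\mu_{\omega'}\,p^{-|E_i^\omega\cap E_i^{\omega'}|}\le2^{Q_i}.
\]
For the last step, group the $\omega'$ by the set of slots on side $i$ where they agree with $\omega$; each group contributes at most $1$. By Markov's inequality, $(\omega,W)$ is good with probability at least $1-\eta$.

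We build a matrix $B$, starting from zero. For each good $(\omega,W)$ and each assignment $z$ to $W\cup E^\omega_1\cup E^\omega_2$, add
\[
(p(1-p))^{-Q/2}\,\mu_\omega\, f_\omega(z_{E_1^\omega\cup E_2^\omega})
\]
to the entry whose row is the restriction of $z$ to $W\cup E_1^\omega$ and whose column is its restriction to $W\cup E_2^\omega$. In $\ip{\psi_x}{B\psi_x}$, only the $z$ that agrees with $x$ contributes. The product of the two corresponding entries of $\psi_x$ equals $(p(1-p))^{Q/2}$ times the probability of $W$. Thus $\ip{\psi_x}{B\psi_x}$ is $G(x)$ with each term multiplied by the probability that $(\omega,W)$ is good. It is therefore within $\eta$ of $G(x)$.

A row $(S,\alpha)$ is nonzero only if $Z_1(S)\le\Lambda$. Each $\omega$ with $E_1^\omega\subseteq S$ determines $W$ and leaves $q^{Q_2}$ choices of $z$. So absolute row sums are at most $(p(1-p))^{-Q/2}q^{Q_2}p^{Q_1}\Lambda$. Similarly, absolute column sums are at most $(p(1-p))^{-Q/2}q^{Q_1}p^{Q_2}\Lambda$. The norm of $B$ is at most the geometric mean of these bounds, which is at most $(2q)^{Q/2}\Lambda$. Take $A=(B+B^{\mathsf T})/2$.
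\qed\end{proof}

\subsection{Replacing Local Fields by Deep Trees}

Order each $k$-set arbitrarily as $e=(e_1,\dots,e_k)$, and fix coefficients $c_e\in[-1,1]$. For vectors $y^j\in\mathbb R^V$, define the vector
\[
\partial_i\big((y^j)_{j\ne i}\big)(v)=\frac1{d(v)}\sum_{e:\,e_i=v}w_ec_e\prod_{j\ne i}y^j(e_j).
\]
In this subsection, norms and adjoints refer to the inner product $\ip yz_d=\frac1{k+1}\sum_vd(v)y(v)z(v)$. We use two facts.
\begin{itemize}
\item If all arguments of $\partial_i$ have entries in $[-1,1]$, then so does the result.
\item Fix the vectors $y^l\in[-1,1]^V$ for $l\ne i,j$. Then the linear map $y^j\mapsto\partial_i$ has norm at most $1$, and its adjoint is the map $y^i\mapsto\partial_j$.
\end{itemize}
The first holds because $\sum_{e:e_i=v}w_e\le d(v)$. For the second, both maps correspond to the bilinear form $\frac1{k+1}\sum_ew_ec_e\prod_ly^l(e_l)$ in $y^i,y^j$, and the bound follows from Cauchy--Schwarz.

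A \emph{tree of type $i$} is either a \emph{leaf}, or a \emph{node} with $k-1$ subtrees, one of each type $j\ne i$. Leaves are not counted as nodes. Given inputs $y^1,\dots,y^k\in[-1,1]^V$, a leaf of type $i$ has value $y^i$. A node of type $i$ has the value $\partial_i$ applied to the values of its subtrees. All these values lie in $[-1,1]^V$. A tree is \emph{$t$-deep} if every path from its root to a leaf contains at least $t$ nodes. A \emph{formula} is a real linear combination of trees of one type.

\begin{lemma}\label{l:deep}
For all $i$, $t\ge1$ and $\eta>0$, there is a formula made of $t$-deep trees of type $i$ whose value is within distance $\eta$ of $\partial_i((y^j)_{j\ne i})$. The same formula works for all instances, coefficients and inputs, and it can be computed from $k,i,t,\eta$.
\end{lemma}
\begin{proof}
For $t=1$, take the tree with a single node. Assume the lemma for $t$, for all types and accuracies. We maintain formulas $z^j$, $j\ne i$, starting with the leaves $z^j=y^j$. We replace them one at a time by formulas made of $t$-deep trees, changing $\partial_i((z^j)_{j\neq i})$ by at most $\eta/k$ at each step. At the end, multilinearity expands $\partial_i((z^j)_{j\ne i})$ into a formula made of $(t+1)$-deep trees.

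Consider the step that replaces $z^j$. Let $B\ge1$ bound the sum of the absolute coefficients in each current formula. Let $T$ be the linear map from the $j$-th argument of $\partial_i$ to the result, with the other arguments fixed to their current values. Then $\|T\|\le K:=B^k$, and the value of $z^j$ has norm at most $B$. For an integer $r$, put
\[
\tilde z=\Big(I-\big(I-T^*T/K^2\big)^r\Big)z^j .
\]
By the singular value decomposition of $T$,
\[
\|T\tilde z-Tz^j\|\le B\max_{0\le\sigma\le K}\sigma(1-\sigma^2/K^2)^r\le BK/\sqrt r .
\]
Choose $r$ so that this is at most $\eta/(2k)$.

The polynomial defining $\tilde z$ has no constant term, so $\tilde z$ is a combination of the vectors $(T^*T)^lz^j$ with $l\ge1$. Applying $T$ is an application of $\partial_i$, and applying $T^*$ is an application of $\partial_j$, each with current formulas as the other arguments. By multilinearity, $\tilde z$ is therefore the value of a formula in which the root of every tree is a node of type $j$.

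Each of these trees applies $\partial_j$ to vectors in $[-1,1]^V$, namely the values of its subtrees. Apply the induction hypothesis with those vectors as inputs, and substitute the subtrees for the leaves. This approximates the tree, to any desired accuracy, by a formula made of $t$-deep trees. Choose the accuracy so that the total change in $\tilde z$ is at most $\eta/(2kK)$, and let the result be the new $z^j$. None of these choices depends on the instance, the coefficients or the inputs.
\qed\end{proof}

\subsection{Deep Trees Are Balanced}

The value of a tree at a variable $v$ is an expectation over the following random process. Place $v$ at the root. At a node of type $i$ holding $u$, choose a $k$-set $e$ with $e_i=u$ with probability $w_e/d(u)$, and place $e_j$ at the child of type $j$. With the remaining probability the process fails. All choices are independent. The outcome is $0$ on failure. Otherwise it is the product of the chosen coefficients $c_e$ and of the inputs at the leaves.

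We will use the inputs $y^j(u)=\mathbf 1[x_u=\alpha_j]$, for a fixed $\alpha\in[q]^k$. The process is then a decoder whose slots are the leaves. For a fixed tree, it has size polynomial in $n$.

\begin{lemma}\label{l:balanced}
Let the instance be $p$-spread of order $h$. Then the decoder of every $t$-deep tree is $p^{t/(t+1)}$-balanced. If $h>\lfloor k/2\rfloor$, the decoder of the tree with a single node is $p$-balanced.
\end{lemma}
\begin{proof}
List the leaves in depth-first order, and assign them alternately to the left and to the right. Fix a set $U$ of leaves on one side, and prescribe a variable for each of them. Call a leaf \emph{active} if it is in $U$. Call a node active if it has at least $h$ active children. Give each active node credit $\theta$, and give each inactive node one unit of credit per active child. Let $E$ be the total credit.

\smallskip\emph{The prescribed variables appear with probability at most $p^E$.}
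For a node or leaf $\tau$, let $\varphi_\tau(u)$ be the probability that the process, started with $u$ at $\tau$, does not fail and places the prescribed variables at all leaves of $U$ in the subtree of $\tau$. Define
\[
\|\tau\|=\sum_u\varphi_\tau(u)\ \text{ if $\tau$ is active},\qquad\|\tau\|=\max_u\varphi_\tau(u)\ \text{ otherwise}.
\]
Every leaf has $\|\tau\|=1$. For a node of type $i$ with children $\tau_j$,
\[
\varphi_\tau(u)=\sum_{e:\,e_i=u}\frac{w_e}{d(u)}\prod_{j\ne i}\varphi_{\tau_j}(e_j).
\]
Bound the factors of the inactive children by their maxima, and group the $k$-sets by the variables at the active children. Let $\Pi=\prod_j\|\tau_j\|$, and recall that $1/d(u)\le n$. There are three cases.
\begin{itemize}
\item If $\tau$ is active, we also sum over $u$. Each group fixes at least $h$ variables of $e$, so $\|\tau\|\le n\max_{|S|=h}w(S)\cdot\Pi\le p^\theta\Pi$.
\item If $\tau$ has $b$ active children, $1\le b<h$, then $u$ is fixed as well, so $\|\tau\|\le n\max_{|S|=b+1}w(S)\cdot\Pi\le p^b\Pi$.
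\item If $\tau$ has no active child, then $\|\tau\|\le\Pi$, because $\sum_{e:e_i=u}w_e\le d(u)$.
\end{itemize}
By induction, the root has $\|\tau\|\le p^E$. This bounds $\varphi_\tau(v)$ whether or not the root is active.

\smallskip\emph{The credit is almost $|U|$.}
Let $\mathcal S$ be a nonempty connected set of nodes, and let $b$ be the number of nodes outside $\mathcal S$ whose parent is in $\mathcal S$. The nodes of $\mathcal S$ have $(k-1)|\mathcal S|$ children, of which $(k-2)|\mathcal S|+1-b$ are leaves. In depth-first order these leaves form at most $b+1$ runs of consecutive leaves. A run of length $l$ has at most $(l+1)/2$ leaves on either side. So the number of these leaves that lie in $U$ is at most
\[
\tfrac12\big((k-2)|\mathcal S|+1-b+(b+1)\big)=(k/2-1)|\mathcal S|+1\le\theta|\mathcal S|+1 .
\]
Now consider the connected components formed by the active nodes and leaves. In each component, the number of leaves exceeds the credit of its nodes by at most one. This includes components that consist of a single leaf. A component that does not contain the root hangs from an inactive node, which supplies the missing unit.

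Hence $E\ge|U|$ if the root is inactive, and $E\ge|U|-1$ if it is active. In the second case, every active node has an active child, so a whole path from the root to a leaf is active. Then $E\ge\theta t\ge t$, and $|U|\le E+1\le E(t+1)/t$. This proves the first claim.

A tree with a single node has at most $\lfloor k/2\rfloor$ leaves on each side. If $h>\lfloor k/2\rfloor$, its root is never active, which proves the second claim.
\qed\end{proof}

\subsection{The Final Algorithmic Result}

\begin{theorem}\label{th:main}
For all constants $\eps,\gamma>0$, given a $p$-spread instance of any order $h$, we can find an assignment of expected value at least $\OPT-\eps$ in time $2^{O(p^{1-\gamma}n\ln n)}$. If $h>\lfloor k/2\rfloor$, time $2^{O(pn\ln n/\eps^9)}$ suffices.
\end{theorem}
\begin{proof}
Let $t=\lceil1/\gamma\rceil$ and $p_1=p^{t/(t+1)}\le p^{1-\gamma}$. If $p_1>1/2$, exhaustive search is fast enough, so assume $p_1\le1/2$. For $\alpha\in[q]^k$, let $\partial_i^\alpha(x)$ denote $\partial_i$ with coefficients $c_e=f_e(\alpha)$ and inputs $y^j(u)=\mathbf 1[x_u=\alpha_j]$. Then
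\[
g_{v,a}(x)=\sum_{i=1}^k\ \sum_{\alpha:\,\alpha_i=a}\partial_i^\alpha(x)(v).
\]
Let $\eta=\eps/(4qJ)$, as in Lemma~\ref{l:hybrid}. By Lemma~\ref{l:deep}, we can replace each term by a formula made of $t$-deep trees, so that the sum of the errors over $v$, weighted by $d(v)$, is at most $\eta/2$ for every $x$ and $a$. The number of trees, their sizes and their coefficients are constants.

By Lemma~\ref{l:balanced}, each tree gives a $p_1$-balanced decoder at each $v$. Apply Lemma~\ref{l:kikuchi} to all these decoders, with the same vectors $\psi_x$. Use a constant accuracy small enough to add at most $\eta/2$ to the weighted error. Let $A_{v,a}$ be the corresponding linear combination of the resulting matrices. This is an $(N,M,\eta)$-representation with $M=O(1)$ and $\ln N=O(p_1n\ln n)$. The first claim follows from Lemma~\ref{l:hybrid}.

If $h>\lfloor k/2\rfloor$, we keep the trees with a single node, which are $p$-balanced. Lemma~\ref{l:kikuchi} with accuracy $\Theta(\eps^2)$ gives $M=O(\eps^{-2})$ and $\ln N=O(pn\ln n/\eps^2)$, and we again apply Lemma~\ref{l:hybrid}.
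\qed\end{proof}

\begin{corollary}\label{c:main}
For all constants $\eps,\gamma>0$, \kCSP\ can be approximated within $1-\eps$ as follows.
\begin{enumerate}
\item If there are $nD$ constraints and each pair of variables occurs in $O(1)$ of them, the time is $2^{O(nD^{-2/(k-2)+\gamma}\ln n)}$ for $k\ge4$, and $2^{O((n/D)\ln n)}$ for $k\le3$.
\item If there are $\Omega(n^h)$ constraints and each set of $h\ge2$ variables occurs in $O(1)$ of them, the time is $2^{O(n^\gamma)}$ for $h=k/2$, and polynomial for $h>k/2$.
\item If the instance is $\Delta$-dense, the time is $2^{O(\ln n/\Delta)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case 1, every pair has weight $O(1/(nD))$, so the instance is $O(D^{-1/\theta})$-spread of order $2$. In case 2, $w(S)=O(n^{-|S|})$ for $|S|\le h$, so it is $O(1/n)$-spread of order $h$. In case 3, $w(S)\le n^{-|S|}/\Delta$, so it is $1/(\Delta n)$-spread of order $k$. Whenever the resulting $p$ exceeds $1$, exhaustive search meets the bound.
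\qed\end{proof}

\section{Robust Approximation of Arbitrary Boolean Instances}\label{s:robust}

We now assume only that the instance is $\Delta$-dense, with $k\ge3$ and values $\pm1$. The scheme of \cite{FLP} takes time exponential in about $1/\Delta$. We show that time exponential in about $\Delta^{-1/2}$ already reduces the problem to one with pairwise interactions.

The \emph{level-$L$ relaxation} consists of consistent distributions for the variables $X_S$, for all $|S|\le L$. We also require the matrix $(\Exp[X_uX_v\mid X_S=\alpha])_{u,v}$ to be positive semidefinite, for every $|S|\le L-2$ and every $\alpha$ of positive probability. Maximizing $\sum_ew_e\Exp f_e(X_e)$ over this set is a semidefinite program of size $n^{O(L)}$ \cite{BRS11}. Let
\[
p=C(\Delta\eps^{k+1})^{-1/2}/n,\qquad\ell=\lceil pn\rceil+k,\qquad J=\lceil8^kk/\eps^2\rceil,\qquad L=J\ell+k+2,
\]
where $C$ is a large constant depending on $k$. If $L>n$ we use exhaustive search.

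\smallskip\noindent{\bf Splitting Constraints into Blocks.}
Given a set $F$, choose a nonempty $A\subseteq F$ that maximizes $w(A)p^{-|A|}$. If $A=F$, call $F$ a \emph{block}. Otherwise split $F$ into $A$ and $B=F\setminus A$, and continue with both parts. This divides every $k$-set of positive weight into blocks. By maximality, each split satisfies
\begin{equation}\label{eq:sep}
w(A\cup S)\le p^{|S|}w(A)\qquad\text{for all }S\subseteq B .
\end{equation}
Call a pair $(A,B)$ of disjoint nonempty sets \emph{separable} if it satisfies (\ref{eq:sep}) and $w(A\cup B)>0$.

\begin{lemma}\label{l:blocks}
The $k$-sets that have a block of size at least $3$ have total weight at most $2\eps$.
\end{lemma}
\begin{proof}
The $k$-sets containing a variable with $w(\{v\})<\eps/n$ have total weight at most $\eps$. In any other $k$-set, a block $B$ of size $j$ has $w(B)\ge p^{j-1}\eps/n$. The values $w(B)$ of all $j$-sets sum to at most $2^k$, so there are $O(p^{1-j}n/\eps)$ such sets $B$. Hence there are $O((n/\eps)^bp^{b-k})$ such $k$-sets with $b$ blocks, and their total weight is $O(\eps^{-k}(pn)^{b-k}/\Delta)$. A block of size at least $3$ forces $b\le k-2$. For large $C$, the sum over these $b$ is at most $\eps$.
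\qed\end{proof}

\noindent{\bf Making the Blocks Independent.}
Let $R_1,\dots,R_J$ be independent random $\ell$-subsets of $V$. Choose $j$ uniformly from $\{0,\dots,J-1\}$, and let $R=R_1\cup\dots\cup R_j$. Entropies below are in nats.

\begin{lemma}\label{l:indep}
$\Exp_R\sum_{(A,B)\text{ separable}}w(A\cup B)\,I(X_A;X_B\mid X_R)\le\eps^2$.
\end{lemma}
\begin{proof}
Fix $A$ and $R$, and let $B$ range over the sets for which $(A,B)$ is separable. Put $\nu(B)=w(A\cup B)/w(A)$ and $I_B=I(X_A;X_B\mid X_R)$. For every $S$ we have
$\sum_{B\supseteq S}\nu(B)\le2^kp^{|S|}$. Indeed, if the sum is nonempty then (\ref{eq:sep}) applies to $S$, and each $k$-set containing $A\cup S$ is counted at most $2^k$ times.

Let $R'=R_{j+1}$, $p_B=\Prob[B\subseteq R']$ and $Z=\sum_{B\subseteq R'}\nu(B)/p_B$. Since $(\ell-k)/n\ge p$, we have $\Prob[B'\subseteq R'\mid B\subseteq R']\le p_{B'}\,p^{-|B\cap B'|}$. Therefore
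\[
\Exp[Z\mid B\subseteq R']\le\sum_{S\subseteq B}p^{-|S|}\sum_{B'\supseteq S}\nu(B')\le4^k .
\]
The quantity $I(X_A;X_{R'}\mid X_R)$ is at least $I_B$ for each $B\subseteq R'$. So it is at least the weighted average $\sum_{B\subseteq R'}\nu(B)I_B/(p_BZ)$. Taking expectations over $R'$ and using Jensen's inequality,
\[
\Exp_{R'}\,I(X_A;X_{R'}\mid X_R)\ge\sum_B\nu(B)I_B\,\Exp[1/Z\mid B\subseteq R']\ge4^{-k}\sum_B\nu(B)I_B .
\]
By the chain rule, the left side has expectation at most $H(X_A)/J\le k/J$ over the choice of $R$. Multiply by $w(A)$ and sum over $A$, using $\sum_Aw(A)\le2^k$.
\qed\end{proof}

Sample $X_R$ and condition on the outcome. Let $\nu_e$ be the product of the conditional distributions of the blocks of $e$. The relative entropy of the distribution of $X_e$ with respect to $\nu_e$ is the sum of the mutual informations over the splits of $e$. By Lemma~\ref{l:indep} and Pinsker's inequality, the two distributions are at expected total variation distance at most $\eps$, for $e$ drawn according to $w$. If $\OPT\ge1-\eps$, it follows that
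\begin{equation}\label{eq:prod}
\Exp\sum_ew_e\,\Exp_{\nu_e}[1-f_e]\le2\eps .
\end{equation}

\noindent{\bf Rounding.}
We use the rounding of \cite{CMM09}. In the conditioned solution, take unit vectors $\xi_v$ with $\ip{\xi_u}{\xi_v}=\Exp X_uX_v$. Let $g$ be a standard Gaussian vector and let $\tau\le1/8$. Output the signs $y_v$ of
\[
Y_v=\Exp X_v+\sqrt\tau\,\ip g{\xi_v}.
\]

\begin{lemma}\label{l:round}
If $|B|\le2$ and $\Prob[X_B=\alpha]<\tau$, then $\Prob[y_B=\alpha]=O(\sqrt\tau)$.
\end{lemma}
\begin{proof}
Let $B=\{u,v\}$, allowing $u=v$. After changing signs, assume $\alpha=(-1,-1)$. Let $\zeta<\tau$ be its probability, and let $\kappa=\Prob[X_u=X_v=1]$. The Gaussians $P=Y_u+Y_v$ and $P'=Y_u-Y_v$ are independent. The first has mean $2(\kappa-\zeta)$ and variance $4\tau(\kappa+\zeta)$, and the second has variance $4\tau(1-\kappa-\zeta)$. The event $y_B=\alpha$ is the event $|P'|<-P$.

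If $\kappa\ge1/2$, Chebyshev's inequality gives $\Prob[P<0]=O(\tau)$. Otherwise $P'$ has variance at least $\tau$, so the event has probability at most $\Exp[\max(-P,0)]/\sqrt\tau$. If $\kappa\le2\tau$, this expectation is $O(\tau)$, since the mean and the standard deviation of $P$ are $O(\tau)$. If $\kappa>2\tau$, it is at most $\mathrm{Var}(P)/(4\Exp P)\le3\tau/2$.
\qed\end{proof}

\begin{theorem}\label{th:robust}
Given a $\Delta$-dense Boolean instance with $\OPT\ge1-\eps$, we can find an assignment of expected value $1-O(\eps^{1/(2k+1)})$ in time $n^{O(\Delta^{-1/2}\eps^{-(k+5)/2})}$. Consequently, for every nontrivial Boolean predicate, time $n^{O(\Delta^{-1/2})}$ suffices to beat the ratio of a random assignment by a constant.
\end{theorem}
\begin{proof}
Take $\tau=\eps^{2/(2k+1)}$, which we may assume is at most $1/8$. Consider a $k$-set $e$ whose blocks have size at most $2$. By Lemma~\ref{l:round}, with probability $1-O(\sqrt\tau)$ each block receives an assignment of probability at least $\tau$. In that case $\nu_e(y_e)\ge\tau^k$, and so $1-f_e(y_e)\le\tau^{-k}\Exp_{\nu_e}[1-f_e]$. By Lemma~\ref{l:blocks} and (\ref{eq:prod}), the expected loss is at most $2\eps+O(\sqrt\tau)+2\eps\tau^{-k}=O(\eps^{1/(2k+1)})$.

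For the consequence, let a random assignment satisfy the predicate with probability $\rho<1$. Fix $\eps$ so that the guarantee above is at least $(1+\rho)/2$. If $\OPT<1-\eps$, a random assignment has ratio at least $\rho/(1-\eps)$. We run both algorithms and keep the better result.
\qed\end{proof}

\section{Lower Bounds}\label{s:lower}

The lower bounds of \cite{FLP} are stated under the Exponential Time Hypothesis, which a recent preprint claims to refute \cite{OAI26}. Their proofs need only the weaker \emph{Almost ETH} (see \cite{KM26}): for no $\gamma>0$ can 3-SAT instances of size $N$ be solved in time $2^{N^{1-\gamma}}$. We assume this for randomized algorithms, and use two known consequences.

\begin{theorem}\label{th:start}
Assume Almost ETH. There are constants $c>c'$ such that, for all $\eps,\gamma>0$, neither of the following problems can be solved in time $2^{N^{1-\gamma}}$.
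\begin{enumerate}
\item \emph{\cite[Section 6]{FLP}} Given a $5$-regular graph on $N$ vertices, distinguish a maximum cut with at least a $c$ fraction of the edges from one with at most a $c'$ fraction.
\item \emph{\cite{H01,MR10}} Given $N$ clauses, each on three distinct variables, distinguish value $1$ from value at most $7/8+\eps$.
\end{enumerate}
\end{theorem}
Both reductions below adapt the padding and cloning arguments of \cite{FLP}.

\subsection{Spread Instances}

\begin{theorem}
Assume Almost ETH, and let $k\ge2$. There is $\eps>0$ such that, for all $\delta\in(0,1)$ and $\gamma>0$, \kSAT\ has no $(1-\eps)$-approximation in time $2^{n^{1-\delta-\gamma}}$ on either of these classes:
\begin{enumerate}
\item instances that are $O(n^{-\delta})$-spread of order $k$;
\item instances with $\Theta(n^{1+\delta})$ clauses, in which every pair of variables occurs in $O(1)$ clauses.
\end{enumerate}
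\end{theorem}
\begin{proof}
Start with a graph from Theorem~\ref{th:start}, and a prime $t=\Theta(N^{\delta/(1-\delta)})$ larger than $k$. Create a group of $t$ variables, indexed by $\mathbb F_t$, for each vertex, and $k-2$ further groups for each edge. Then $n=\Theta(Nt)$, so $t=\Theta(n^\delta)$ and $N=\Theta(n^{1-\delta})$. Let $r=k-1$ for the first class and $r=1$ for the second.

For an edge $uv$, list its $k$ groups, starting with those of $u$ and $v$. Each polynomial $\phi$ over $\mathbb F_t$ of degree at most $r$ selects variable $\phi(i)$ from the $i$-th group. On these $k$ variables, include the $2^{k-1}$ clauses in which the first two literals have the same sign. One of them is violated if the first two variables are equal, and none otherwise.

The first two variables are uniform and independent in their groups. So any assignment has value $1-2^{1-k}(1-\chi)$, where $\chi$ is the expected fraction of edges cut when each vertex takes the value of a random variable from its group. The optimum is attained by copying a maximum cut, so a constant gap is preserved.

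Two distinct groups belong to at most one common edge. Hence a set of $j$ variables, $2\le j\le r+1$, lies in at most $t^{r+1-j}$ of the $\Theta(Nt^{r+1})$ selected $k$-sets. Its weight is $O(t^{1-j}/n)$, which places the instance in the required class. An algorithm with the stated running time would contradict Theorem~\ref{th:start}.
\qed\end{proof}

Thus the exponent $pn$ in Theorem~\ref{th:main} is essentially optimal for every $k$, and Corollary~\ref{c:main}(1) is essentially optimal for $k\le4$.

For $k\ge5$ the evidence comes from random instances. In a random $k$-XOR instance with $n^{1+\delta}$ equations, $0<\delta<1$, every pair occurs $O(1)$ times with high probability. An approximation scheme distinguishes random right-hand sides from noisy planted ones on such a hypergraph. Improving our exponent $1-2\delta/(k-2)$ would therefore do this faster than sum-of-squares algorithms can refute the random instance \cite{KMOW17}.

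\subsection{Approximation Resistance}

\begin{theorem}
Assume Almost ETH. Let $k\ge3$, $d\in[k-2,k)$ and $\eps,\gamma>0$. On $\Omega(n^{d-k})$-dense instances of \kSAT, value $1$ cannot be distinguished from value at most $1-2^{-k}+\eps$ in time $2^{n^{(k-d)/2-\gamma}}$.
\end{theorem}
\begin{proof}
Start with a formula with $N$ clauses from Theorem~\ref{th:start}, and let $t=\lceil N^{2/(k-d)-1}\rceil$. Replace each variable that occurs $b$ times by $bt$ copies, and add $k-3$ groups of $Nt$ new variables. Then $n=kNt$ and $N=\Theta(n^{(k-d)/2})$.

The weights are given by the following distribution. Choose a random original clause and replace each of its variables by a random copy. Then add a random variable, with a random sign, from each new group. Under any assignment, the added literals are all false with probability $2^{3-k}$. Averaging over the copies, the optimum is $1-2^{3-k}(1-\chi)$, where $\chi$ is the optimum of the original formula. This gives the stated gap.

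If three variables occur $b_1,b_2,b_3$ times, then at most $b_1$ clauses contain all three. So each $k$-set has weight at most
\[
\frac{b_1}{N}\cdot\frac1{b_1b_2b_3t^3}\cdot(Nt)^{3-k}\le\frac{k^kN^2}{n^k}.
\]
The instance is therefore $\Omega(N^{-2})$-dense, and $N^{-2}=\Theta(n^{d-k})$. An algorithm with the stated running time would contradict Theorem~\ref{th:start}.
\qed\end{proof}

The instances can be made unweighted, with $\Theta(n^d)$ clauses. Increase $t$ by a large constant factor, and keep each clause independently with probability $n^k/(k^kN^2)$ times its weight. A Chernoff bound and a union bound over the assignments preserve the gap. So the exponent $\Delta^{-1/2}$ in Theorem~\ref{th:robust} is essentially optimal at every density between $n^{k-2}$ and $n^k$.

\end{document}
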